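\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem*{theorem*}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{teorA}{Theorem A}
\newtheorem*{teorB}{Theorem B}
\newtheorem*{teorC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[teo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dr}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}[1]{\mathsf{#1}}

\begin{document}

\title[The minimal number of real separatrices]{The minimal number of separatrices of a real analytic vector field in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the germs of real analytic vector fields at $(\R^2,0)$ with an algebraically isolated singularity of given order $\nu$, Milnor number $\mu$ and Poincar\'e--Hopf index $I$. For every possible triple $(\nu,\mu,I)$, we compute the least number of formal separatrices, and the least number of convergent ones, that such a germ can have. We do this with no hypothesis on the reduction of singularities, and also among generalized curves and among topological generalized curves. This gives the optimal form of the parity theorems of Risler and of Cabrera and Mol, and determines exactly when these three invariants force a separatrix to exist or to converge.
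\end{abstract}

\maketitle

\section{Introduction}

An irreducible formal curve through a singular point of a planar analytic vector field is called a \emph{separatrix} when the vector field leaves it invariant. Over $\C$, a theorem of C.~Camacho and P.~Sad \cite{CS} provides a convergent separatrix at every isolated singularity.

Over $\R$, centers and foci have no separatrix, and one looks for numerical conditions that produce one. J.-J.~Risler \cite{Ris} proved that a real generalized curve has a convergent separatrix whenever its order or its Milnor number is even. E.~Cabrera and R.~Mol \cite{CM} obtained a formal separatrix, under the same parity condition, in the wider class of topological generalized curves. Another known sufficient condition is the vanishing of the Poincar\'e--Hopf index, which R.~Mol and F.~Sanz \cite{MS} extended to singular surfaces. Examples in \cite{Ris,MS} show that all real separatrices may diverge. In the opposite direction, A.~Fern\'andez-P\'erez, E.~Garc\'ia Barroso and R.~Mol \cite{FGM} recently showed that no separatrix diverges when the Milnor number equals the Newton number. The purpose of this article is to find everything that the order, the Milnor number and the index imply about the least number of real separatrices, formal or convergent.

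We fix some vocabulary. Our vector fields are germs $X=P\dr_x+Q\dr_y$, where $P,Q\in\R\{x,y\}$ are relatively prime and vanish at the origin. We write $\nu$, $\mu$ and $I$ for the order, the Milnor number and the index of $X$. The number of real formal separatrices is denoted by $s(X)$ and the number of analytic ones by $a(X)$; both may be infinite. The germ is a \emph{generalized curve} if no saddle-node appears in its real reduction of singularities. It is a \emph{topological generalized curve} if the saddle-nodes that appear are all, topologically, saddles or nodes. The triple $(\nu,\mu,I)$ is always \emph{admissible}, meaning that
\[
\nu\ge1,\qquad \mu\ge\nu^2,\qquad |I|\le\nu,\qquad I\equiv\mu \pmod 2 .
\]
To an admissible triple we attach
\[
\ell=\Big\lfloor\frac{\mu-\nu^2}{2}\Big\rfloor,\qquad
\delta=\begin{cases}0&\nu,\mu\text{ odd},\\ 1&\mu\text{ even},\\ 2&\nu\text{ even},\ \mu\text{ odd},\end{cases}
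\qquad
\eps(n)=\begin{cases}1&n\ge\nu,\\0&n<\nu.\end{cases}
\]

\begin{theorem*}
Let $(\nu,\mu,I)$ be any admissible triple.
\begin{enumerate}[label=\rm(\roman*)]
\item Among all vector fields with these invariants, the minima of $s(X)$ and of $a(X)$ are, respectively,
\[
S=\begin{cases}1&\text{if $I=1$ and $\nu$ is even},\\ \max\{0,1-I\}&\text{otherwise},\end{cases}
\qquad A=\max\{\eps(S),\,1-I-\ell\}.
\]
\item Among topological generalized curves with these invariants, the minima of $s(X)$ and of $a(X)$ are, respectively,
\begin{align*}
S'&=\max\{\delta,\ 1-I,\ I-1-2\ell\},\\
A'&=\max\Big\{\eps(S'),\ S'-\ell,\ \frac{S'+I-1}{2}-\ell\Big\}.
\end{align*}
\item Among generalized curves with these invariants, both minima equal $S'$.
\end{enumerate}
In each case, a single vector field attains both minima.
\end{theorem*}

The main theorem of \cite{CM} is the inequality $s(X)\ge\min\{\delta,1\}$ for topological generalized curves, and Risler's separatrix theorem is the same inequality for generalized curves. Part (ii) improves it in three ways. There are at least two separatrices when $\nu$ is even and $\mu$ is odd. Separatrices are often forced when both numbers are odd. Finally, $\nu$ and $\mu$ alone force a \emph{convergent} separatrix precisely when $\nu\le\delta$ or $\mu<\nu^2+2\delta$ (Corollary \ref{cor-tgc}).

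Part (i) assumes nothing about the reduction of singularities. It implies that a triple forces a formal separatrix if and only if
\[
I\le0\qquad\text{or}\qquad I=1\text{ and $\nu$ is even},
\]
and that it forces a convergent separatrix if and only if
\[
I\le1-\nu\qquad\text{or}\qquad \mu<\nu^2+2(1-I).
\]

We divide the proof into Theorems A, B and C. The first two give the lower bounds. Theorem A, in Section \ref{sec-index}, compares the index and the order with the final singularities of the reduction. Its inequality $s(X)\ge1-I$ is close to Bendixson's formula \cite{Ben} and to the argument in \cite{MS}, and we do not regard the existence of a separatrix for $I\le0$ as new. Theorem B, in Section \ref{sec-milnor}, rests on the idea that $\mu-\nu^2$ can be distributed among the infinitely near points, where it has to pay for each divergent separatrix and for each gain of index not due to a separatrix.

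Theorem C, in Section \ref{sec-optimal}, shows that the bounds are attained for every triple. It needs two tools. In Section \ref{sec-blocks} we assemble local models along an exceptional line by partial fractions, an elementary real counterpart of the realization theorem of A.~Lins Neto \cite{LN} (see \cite{CoS} for real logarithmic models). In Section \ref{sec-div} we make all weak separatrices diverge at once, using the polynomial method of Yu.~Il'yashenko \cite{Il} and R.~P\'erez-Marco \cite{PM}.

\section{Basic definitions and notation}

A separatrix of $X$ is given by a reduced parametrization $\gamma\in(t\R[[t]])^2$ with $\gamma^*\omega=0$, where $\omega=P\,dy-Q\,dx$. The order $\nu$ is the smaller of the orders of $P$ and $Q$. The Milnor number $\mu$ is the intersection number $(P,Q)_0$. The index $I$ is the degree of $X/|X|$ on a small circle. At other points $p$ we write $\nu_p,\mu_p,I_p$. If $D$ is a smooth invariant curve through $p$, we let $m_p(D)$ be the order of vanishing at $p$ of the restriction of the vector field to $D$.

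\begin{lem}\label{lem-adm}
The triple $(\nu,\mu,I)$ of a vector field is admissible.
\end{lem}
\begin{proof}
The inequality $(P,Q)_0\ge\nu^2$ is standard. Suppose, for instance, that $Q$ has order $\nu$. Then $\{Q=0\}$ has at most $2\nu$ real half-branches, so $X$ is horizontal at no more than $2\nu$ points of a small circle. Each of the two horizontal directions is taken at least $|I|$ times, whence $|I|\le\nu$. A small generic real perturbation of $X$ has $\mu$ simple complex zeros near the origin. The non-real ones come in pairs and the real ones, counted with signs, add up to $I$. Thus $I\equiv\mu\pmod2$.
\end{proof}

We recall some classical facts, for which we refer to \cite{IY}. A real singular point is \emph{simple} if its eigenvalues are real and can be ordered so that $\lambda_1\neq0$ and $\lambda_2/\lambda_1\notin\Q_{>0}$. It then has exactly two complex formal separatrices, which are real, smooth and transverse. If $\lambda_2\neq0$, both are analytic, both have $m_p=1$, and $I_p=\pm1$.

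If $\lambda_2=0$, the point is a \emph{saddle-node}. Its \emph{strong} separatrix is analytic and has $m_p=1$. Its \emph{weak} separatrix may diverge, and has $m_p=\mu_p\ge2$, a number called the \emph{weak index}. We have $I_p=\pm1$ if the weak index is odd and $I_p=0$ if it is even. In the latter case $p$ is a \emph{topological saddle-node}.

We will blow up real points only, and always start by blowing up the origin. If one of the blow-ups is dicritical, then $X$ has infinitely many analytic separatrices and all our lower bounds hold trivially. \emph{We therefore assume that all blow-ups are non-dicritical.} By Seidenberg's theorem \cite{Sei}, there is a finite composition $\sigma$ of them after which all real singular points are simple. We call $\sigma$ the \emph{reduction}. Blowing up a simple point produces a non-degenerate saddle and a point of the original kind, with the same weak index in the case of a saddle-node. So superfluous blow-ups do not affect the two notions of generalized curve.

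The exceptional divisor $\D$ is regarded as a complex curve, and it may carry non-real singular points, which are left unreduced. Its first component is denoted by $D_1$. At any stage of the reduction, $r_p\in\{1,2\}$ is the number of components through a point $p$ of the divisor. We call $p$ a \emph{trace point} if $r_p=1$ and a \emph{corner} if $r_p=2$. All corners are real and singular.

The separatrices of $X$ correspond bijectively to the real singular trace points of the reduction. We call a separatrix of $X$ \emph{weak} if its strict transform is the weak separatrix of a saddle-node. All other separatrices are analytic.

\begin{lem}\label{lem-blow}
Let $E$ be the divisor of a non-dicritical blow-up at a real singular point $p$. Let $D$ be a smooth invariant curve through $p$, whose strict transform $\tilde D$ meets $E$ at $p'$. Then
\begin{gather}
\sum_{q\in E}m_q(E)=\nu_p+1,\qquad m_{p'}(\tilde D)=m_p(D)-\nu_p+1,\label{eq-m}\\
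\mu_p=\nu_p^2-\nu_p-1+\sum_{q\in E}\mu_q,\label{eq-mu}\\
I_p=1+\sum_{q\in E,\ q\ \mathrm{real}}I_q.\label{eq-I}
\end{gather}
\end{lem}
\begin{proof}
Formulas \eqref{eq-m} and \eqref{eq-mu} are classical \cite{CLS}. For \eqref{eq-I}, take polar coordinates $(r,\theta)$ at $p$, with $r$ of either sign. The resulting cylinder is a double cover of the real blow-up. On it, the vector field divided by $r^{\nu_p-1}$ is analytic and has two zeros of index $I_q$ over each real singular point $q\in E$. In the frame $(\dr_r,\dr_\theta)$, its winding number along a circle $r=r_0>0$ is $I_p-1$. The map $(r,\theta)\mapsto(-r,\theta+\pi)$ preserves it up to sign and reverses the orientation of the frame, so the winding number along $r=-r_0$ is $1-I_p$. Hence $2\sum I_q=2(I_p-1)$.
\end{proof}

\section{The index and separatrices}\label{sec-index}

Let $\mathcal T$ be the set of real singular trace points of the reduction, so that $s(X)=\#\mathcal T$, and let $\mathcal C$ be the set of corners.

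\begin{prop}\label{prop-index}
We have
\begin{equation}\label{eq-index}
I-1=\sum_{q\in\mathcal T}I_q+\sum_{q\in\mathcal C}(I_q+1).
\end{equation}
If $p$ is a real singular point of $D_1$ after the first blow-up, then $I_p$ equals the same sum restricted to the points $q$ lying over $p$.
\end{prop}
\begin{proof}
Iterate \eqref{eq-I}. Each blow-up after the first one adds $1$ to the formula and increases the number of corners by one.
\end{proof}

Give $D_1$ the weight $\rho(D_1)=1$, and give each new component the sum of the weights of the components through the center that produced it. The next formula is due to Camacho, Lins Neto and Sad \cite{CLS}. We include the proof, since our reduction is only partial.

\begin{prop}\label{prop-order}
We have
\begin{equation}\label{eq-order}
\nu+1=\sum_{D\subset\D}\rho(D)\sum_{q\in D}\big(m_q(D)-r_q+1\big),
\end{equation}
and all terms are non-negative.
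\end{prop}
\begin{proof}
After the first blow-up this is \eqref{eq-m}. A later center $p$ contributes $\sum_{D\ni p}\rho(D)(m_p(D)-r_p+1)$. By \eqref{eq-m}, the blow-up replaces this with
\[
\sum_{D\ni p}\rho(D)\big(m_p(D)-\nu_p\big)+\Big(\sum_{D\ni p}\rho(D)\Big)(\nu_p+1-r_p),
\]
which is the same number. The terms are non-negative because corners are singular.
\end{proof}

\begin{prop}\label{prop-cs}
We have $a(X)\ge\eps(s(X))$.
\end{prop}
\begin{proof}
Suppose that $a(X)=0$. By \cite{CS}, the complexification of $X$ has a convergent separatrix, which cannot be real. Its strict transform meets $\D$ at a singular point. This point is not real, since both separatrices of a real simple point are real. This point, its conjugate and each point of $\mathcal T$ contribute at least $1$ to \eqref{eq-order}. Thus $\nu+1\ge s(X)+2$, and $s(X)<\nu$.
\end{proof}

\begin{teorA}
At least $1-I$ points of $\mathcal T$ have index $-1$, and $s(X)\ge S$. If $X$ is a topological generalized curve, then $s(X)\equiv I-1\pmod2$ and $s(X)\ge\delta$.
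\end{teorA}
\begin{proof}
The first assertion follows from \eqref{eq-index}, where the corner terms are non-negative.

Suppose that $X$ is a topological generalized curve. Then every $I_q$ in \eqref{eq-index} is odd, and so $s(X)\equiv I-1\equiv\mu-1\pmod2$. Moreover, $m_q(D)$ is odd at every real singular point. Hence the corners contribute even numbers to \eqref{eq-order}, as do the pairs of conjugate non-real points. If $\nu$ is even, it follows that $\mathcal T\ne\emptyset$. These two facts give $s(X)\ge\delta$.

Finally, let $X$ be arbitrary, with $I=1$ and $s(X)=0$. By \eqref{eq-index} all corners have index $-1$, so $X$ is a topological generalized curve. Therefore $\delta=0$ and $\nu$ is odd. This completes the proof that $s(X)\ge S$.
\end{proof}

\section{The Milnor number and separatrices}\label{sec-milnor}

For a point $p$ of the divisor, real or not, at any stage of the reduction, define the \emph{excess}
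\[
e_p=\mu_p-\sum_{D\ni p}m_p(D)+r_p-1 .
\]
In coordinates adapted to the divisor, the vector field is $xF\dr_x+G\dr_y$ at a trace point and $xF\dr_x+yG\dr_y$ at a corner. In both cases, additivity of intersection numbers gives
\begin{equation}\label{eq-FG}
e_p=(F,G)_p\ge0 .
\end{equation}

\begin{lem}\label{lem-excess}
After the first blow-up, $\sum_{p\in D_1}e_p=\mu-\nu^2$. If a later blow-up has center $p$ and divisor $E$, then
\[
e_p=(\nu_p-1)(\nu_p+1-r_p)+\sum_{q\in E}e_q .
\]
\end{lem}
\begin{proof}
The first formula is the difference of \eqref{eq-mu} and the first equation of \eqref{eq-m}. In the second, $E$ has $r_p$ corners, so
\begin{align*}
\sum_{q\in E}e_q&=(\mu_p-\nu_p^2+\nu_p+1)-(\nu_p+1)-\sum_{D\ni p}\big(m_p(D)-\nu_p+1\big)+r_p\\
&=e_p-(\nu_p^2-r_p\nu_p+r_p-1).\qedhere
\end{align*}
\end{proof}

Let $d$ be the number of weak separatrices of $X$ whose saddle-node has odd weak index. For a real singular point $p\in D_1$ of the first blow-up, let $s_p$ be the number of separatrices whose strict transform passes through $p$, and let $d_p$ be the number of those counted by $d$.

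\begin{prop}\label{prop-cost}
We have $d\le\ell$. If $X$ is a topological generalized curve, then
\begin{equation}\label{eq-key}
s(X)-2d\ge I-1-2\ell .
\end{equation}
\end{prop}
\begin{proof}
At a saddle-node $q\in\mathcal T$ that carries a weak separatrix of $X$, the divisor is the strong separatrix. So $e_q=\mu_q-1$, which is at least $2$ when the weak index is odd. All terms in Lemma \ref{lem-excess} are non-negative, and therefore
\begin{equation}\label{eq-local}
e_p\ge\nu_p(\nu_p-1)+2d_p
\end{equation}
for each real singular point $p\in D_1$. This includes the case in which $p$ is not blown up, since then $\nu_p=1$. Summing over $p$, we get $\mu-\nu^2\ge2d$.

Now let $X$ be a topological generalized curve. We claim that
\[
I_p\le s_p+e_p-2d_p .
\]
If $\nu_p\ge2$, then Lemma \ref{lem-adm} and \eqref{eq-local} give $I_p\le\nu_p\le\nu_p(\nu_p-1)\le e_p-2d_p$. If $\nu_p=1$, then $I_p\le1$, and $I_p\equiv s_p\pmod2$ by Proposition \ref{prop-index}. Hence $I_p\le s_p$, and \eqref{eq-local} proves the claim.

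Summing over $p$ and using \eqref{eq-I}, we obtain $I-1-s(X)+2d\le\mu-\nu^2$. The left side is even by Theorem A, so it is at most $2\ell$.
\end{proof}

\begin{teorB}
Every vector field satisfies $a(X)\ge A$. A topological generalized curve satisfies $s(X)\ge S'$ and $a(X)\ge A'$. A generalized curve satisfies $a(X)\ge S'$.
\end{teorB}
\begin{proof}
By Theorem A, at least $1-I$ separatrices come from points of index $-1$. Those among them that diverge are counted by $d$. Thus $a(X)\ge1-I-\ell$. Proposition \ref{prop-cs} and Theorem A give $a(X)\ge\eps(S)$.

For a topological generalized curve, Theorem A and \eqref{eq-key} give $s(X)\ge S'$, and hence $a(X)\ge\eps(S')$. All weak indices are now odd, so $a(X)\ge s(X)-d\ge S'-\ell$. By \eqref{eq-key} again,
\[
2a(X)\ge s(X)+\big(s(X)-2d\big)\ge S'+I-1-2\ell .
\]
For a generalized curve, $a(X)=s(X)$.
\end{proof}

\section{Local models along an exceptional line}\label{sec-blocks}

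A \emph{block} is a pair $(\alpha,\beta)$ of real polynomials in $(x,v)$, with $\beta$ monic of degree $m$ in $v$ and $\deg_v\alpha<m$. Its \emph{residue} is the coefficient of $v^{m-1}$ in $\alpha(0,v)$. Near the zeros of $\beta$ on the line $D=\{x=0\}$, we consider the vector fields
\begin{equation}\label{eq-Y}
Y=x(\alpha+\beta g)\,\dr_x+\beta\,\dr_v ,
\end{equation}
where $g$ is an arbitrary analytic germ, real at the real zeros. Regard $D$ as a divisor. Let $e$ be the sum of the excesses of $Y$ at these zeros, and let $i$ be the sum of its indices at the real ones. We will use the following blocks, in which $\lambda<0$ and $c$ are real parameters.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c|c|c|c|l}
\text{block}&\alpha&\beta&m&e&i&\text{separatrices}\neq D\\ \hline
\bl T^+&\sqrt2&v&1&0&1&\text{one, not weak}\\
\bl T^-&\lambda&v&1&0&-1&\text{one, not weak}\\
\bl K&\sqrt2\,v&v^2+x&2&1&1&\text{one, not weak}\\
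\bl H_k,\ k\ge1\text{ odd}&\lambda v&v^2+x^k&2&k&-1&\text{one, not weak}\\
\bl H_k,\ k\ge0\text{ even}&\lambda v&v^2+x^k&2&k&0&\text{none}\\
\bl H'_k,\ k\ge0\text{ even}&\lambda v&v^2-x^k&2&k&-2&\text{two, not weak}\\
\bl C&\sqrt2\,v&v^2-x^2&2&2&2&\text{none}\\ \hline
\bl W^\pm_k,\ k\ge2\text{ even}&\pm x^k&v&1&k&\pm1&\text{one, weak}\\
\bl L^\pm&\mp xv&v^2+x&2&3&\pm1&\text{one, weak}\\ \hline
\bl W_k,\ k\ge1\text{ odd}&x^k&v&1&k&0&\text{one, weak}\\
\bl J&1&v-x&1&0&1&\text{none}\\
\bl J'&\frac43v+cx&v^2+x&2&1&1&\text{none}
\end{array}
\]

\begin{lem}\label{lem-blocks}
The table is correct for every $g$, provided that $c\neq2g(0)$ in the case of $\bl J'$. The reductions of the real singular points of $Y$ are non-dicritical. They contain no saddle-node for the first group of blocks, and no topological saddle-node for the second group.
\end{lem}
\begin{proof}
By \eqref{eq-FG}, the excess at a zero $p$ is $(\alpha,\beta)_p$, which gives the column $e$. When we compute $i$ by Proposition \ref{prop-index}, corners that are saddles contribute nothing.

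\emph{Blocks $\bl T$ and $\bl W$.} The singular point is already simple, $\{v=0\}$ is invariant, and the restriction of $Y$ to this line is $x\alpha\,\dr_x$. All assertions follow.

\emph{Block $\bl J$.} The linear part is $x\dr_x+(v-x)\dr_v$, a non-trivial Jordan block, and the index is $1$. One blow-up leaves a single singular point, the corner. In the chart $x=zv$ it reads $\dot v=v(1-z+O(v))$, $\dot z=z(z+O(v))$. It is simple, so $D$ is the only separatrix. The same argument applies to any singularity whose linear part is a non-trivial invertible Jordan block.

\emph{Block $\bl C$.} The tangent cone is $x((1-\sqrt2)v^2-x^2)$, so the only real singular point after one blow-up is the corner. Its eigenvalues are $1$ and $\sqrt2-1$. It is a simple node, and $i=2$.

\emph{Blocks with $\beta=v^2+x$.} Give $v$ weight $1$ and $x$ weight $2$. Consider, more generally, $Y=xF\dr_x+G\dr_v$, where $F=\eta v+(\text{weight}\ge2)$, $G=v^2+x+(\text{weight}\ge3)$ and $\eta<2$. The first blow-up leaves only the corner as a singular point. After blowing up this corner we get, in the chart $x=wv^2$,
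\[
\dot v=\frac Gv=v\big(1+w+O(v)\big),\qquad
\dot w=w\Big(\frac Fv-\frac{2G}{v^2}\Big)=w\big(\eta-2(1+w)+O(v)\big).
\]
There are three singular points on the last component. The corners $w=0$ and $w=\infty$ have eigenvalues $(1,\eta-2)$ and $(-1,2)$, and are saddles. The trace point $w_0=\eta/2-1$ has eigenvalues $\eta/2$ and $2-\eta$. It is a saddle if $\eta<0$, and a simple node if $\eta=\sqrt2$. This settles $\bl H_1$ and $\bl K$.

For $\bl L^\pm$ and $\bl J'$ we use the exact expression
\[
\dot v=v(1+w),\qquad \dot w=w\big(\alpha/v-2(1+w)+v(1+w)g\big),
\]
and put $z=w-w_0$. For $\bl L^\pm$, it gives $\dot v=vz$ and $\dot z=2z\mp v^2+\cdots$, where the omitted terms lie in the ideal $(z^2,zv)$. This is a saddle-node with weak separatrix $z=\pm v^2/2+\cdots$, along which $\dot v=\pm v^3/2+\cdots$. Its weak index is $3$ and its index is $\pm1$. For $\bl J'$, the linear part at $w_0=-1/3$ is
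\[
\dot v=\tfrac23v,\qquad \dot z=\tfrac23z+\tfrac19\big(c-2g(0)\big)v,
\]
and we conclude as for $\bl J$.

\emph{Blocks $\bl H_k$ and $\bl H'_k$.} For $k\ge1$, these have the form
\[
x(\lambda v+F_1)\,\dr_x+(v^2+\kappa x^k+G_1)\,\dr_v,\qquad\lambda<0,\quad\kappa\ne0,
\]
where, giving $x$ weight $2$ and $v$ weight $k$, the monomials of $F_1$ have weight $>k$ and those of $G_1$ have weight $>2k$. Suppose that $k\ge2$ and blow up. The corner has eigenvalues $1$ and $\lambda-1$, so it is a saddle. In the chart $v=xv_1$, after division by $(1-\lambda)x$, we find a vector field of the same form, with $(k,\lambda,\kappa)$ replaced by
\[
\Big(k-2,\ \frac{\lambda}{1-\lambda},\ \frac{\kappa}{1-\lambda}\Big).
\]
Repeating this, we reach $k=1$ or $k=0$. The case $k=1$ was treated above, up to rescaling $x$. If $k=0$, the singular points on the last component are the roots of $v^2+\kappa$. They are non-real if $\kappa>0$. If $\kappa<0$, they are two saddles, with eigenvalues $\lambda v$ and $2v$. This last computation also covers $\bl H_0$ and $\bl H_0'$.
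\end{proof}

Call $\bl T^-$, $\bl H_k$ and $\bl H'_k$ \emph{flexible}. Their residue is an arbitrary negative number, while all other blocks have non-negative residue.

\begin{prop}\label{prop-glue}
Consider a finite list of blocks from the table, with $\sum m\ge2$, containing at least one flexible block and at most one block $\bl J'$. There is a polynomial vector field $X$ with
\[
\nu+1=\sum m,\qquad \mu-\nu^2=\sum e,\qquad I-1=\sum i,
\]
whose first blow-up is non-dicritical and has as singular points exactly those of the blocks, in the form \eqref{eq-Y} up to units.
\end{prop}
\begin{proof}
Put $\nu=\sum m-1$. Choose $\lambda<0$, the same for all flexible blocks, so that the residues add up to $-1$. Let $(\alpha_j,\beta_j)$ be the $j$-th block with $v$ replaced by $u-3j$. The polynomials $\beta_j(0,u)$ then have no common roots. Set
\[
G=\prod_j\beta_j,\qquad F=G\sum_j\frac{\alpha_j}{\beta_j}.
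\]
As polynomials in $u$, $G$ is monic of degree $\nu+1$ and $F$ has degree $\nu$, with leading coefficient equal to $-1$ at $x=0$. Hence the coefficient of $u^{\nu+1}$ in $G+uF$ is divisible by $x$. It follows that
\[
P=x^\nu F(x,y/x),\qquad Q=x^\nu(G+uF)(x,y/x)
\]
are polynomials of order at least $\nu$, and $P$ contains the monomial $-y^\nu$. In the chart $y=ux$, the vector field $X=P\dr_x+Q\dr_y$ becomes $x^{\nu-1}(xF\dr_x+G\dr_u)$. Since $G(0,u)$ has degree $\nu+1$, the blow-up is non-dicritical and $u=\infty$ is a regular point.

Near a root of $\beta_j(0,u)$, the field $xF\dr_x+G\dr_u$ is a unit times \eqref{eq-Y}, with $g=\sum_{k\ne j}\alpha_k/\beta_k$. These singularities are algebraically isolated, so $P$ and $Q$ are relatively prime at the origin. For the block $\bl J'$, the function $g$ does not depend on $c$, and we choose $c\ne2g(0)$. The values of $\mu$ and $I$ follow from Lemma \ref{lem-excess} and \eqref{eq-I}.
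\end{proof}

\section{Divergence of weak separatrices}\label{sec-div}

\begin{prop}\label{prop-div}
Let $X$ have a non-dicritical reduction $\sigma$. There is an analytic vector field, with the same invariants $\nu,\mu,I$, all of whose weak separatrices diverge. It is reduced by $\sigma$, and has the same real singular points on $\D$ as $X$, with the same linear parts, weak indices and indices.
\end{prop}
\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $\R\{x,y\}$. Consider $\omega_t=\omega+t\vartheta$, where $t\in\R$ and $\vartheta$ is a $1$-form with coefficients in $\mathfrak m^k$. Locally along $\D$ we have $\sigma^*\omega=f\tilde\omega$, where $f$ is a monomial in the equations of $\D$ and $\tilde\omega$ defines the strict transform. Write $\sigma^*\vartheta=f\theta$. When $k$ is large, $\theta$ vanishes along $\D$ to as high an order as we wish. The data in the statement depend only on finite jets. We can thus fix $k$ such that they are the same for all $\omega_t$, and such that $\theta$ vanishes to order at least $2$ along $\D$.

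\emph{Step 1.} Let $q$ be a saddle-node carrying a weak separatrix of $X$. Take coordinates $(\xi,z)$ at $q$ in which $\D=\{\xi=0\}$ and the linear part is diagonal. Up to a unit,
\[
\tilde\omega+t\theta=(z+M+t\xi^2M_1)\,d\xi-\xi(N+t\xi N_1)\,dz,
\]
where $M$ has order at least $2$ and $N(0,0)=0$. The weak separatrix is the graph of the solution $z=\sum_{n\ge2}c_n(t)\xi^n$ of
\[
z=-M-t\xi^2M_1+\xi z'(N+t\xi N_1).
\]
The right side is a contraction for the $\xi$-adic topology. It preserves the set of series whose $n$-th coefficient is a polynomial in $t$ of degree at most $n$. Thus $\deg c_n\le n$.

We claim that, if this series converges for a non-meagre set of values of $t$, then $\sum c_n(0)\xi^n$ and $\sum c_n'(0)\xi^n$ both converge. Indeed, one of the closed sets $\{t:|c_n(t)|\le B^n\text{ for all }n\}$, $B\in\mathbb N$, must then contain an interval. By Bernstein's lemma (see \cite{PM}), a polynomial of degree at most $n$ that is bounded by $1$ on this interval is bounded by $C^n$ on the complex unit disc, where $C$ depends only on the interval. So $|c_n(t)|\le(BC)^n$ on the disc, and Cauchy's estimate proves the claim.

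In particular, a weak separatrix that diverges for $t=0$ diverges for all $t$ outside a meagre set, whatever $\vartheta$ is.

\emph{Step 2.} Suppose that the weak separatrix at $q$ converges for $t=0$. Taking it as $\{z=0\}$ and dividing by a unit, we have
\[
\tilde\omega=z\,d\xi-\xi\big(\xi^jU(\xi)+z\,b(\xi,z)\big)dz,\qquad j\ge1,\quad U(0)\neq0.
\]
By the normal form of meromorphic $1$-forms in one variable, we may choose $\xi$ so that $1/U=b_0+b_1\xi^j$, with $b_0\neq0$. Let $\varphi(\xi)\,d\xi$ be the restriction of $\theta$ to $\{z=0\}$. Differentiating the invariance equation at $t=0$, we find that $w=\sum c_n'(0)\xi^n=\sum w_n\xi^n$ satisfies
\[
\xi^{j+1}w'=(b_0+b_1\xi^j)(w+\varphi).
\]

The curve $\gamma(\xi)=\sigma(\xi,0)$ is a reduced parametrization of an analytic branch. Its ring $\gamma^*\R\{x,y\}$ therefore contains every convergent series of large enough order, and so does $\gamma^*\mathfrak m^k$. Taking $\vartheta=h\,dx$ or $\vartheta=h\,dy$ with $h\in\mathfrak m^k$, we can thus obtain any convergent $\varphi$ of large enough order. Choose $\varphi=\xi^K/(b_0+b_1\xi^j)$, with $K$ large and $K>b_1$. Then
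\[
w_K=-1/b_0,\qquad b_0w_{n+j}=(n-b_1)w_n\quad(n\ge K),
\]
so $w$ diverges. By Step 1, the weak separatrix at $q$ diverges for all $t$ outside a meagre set.

A finite union of meagre sets does not cover $\R$. We can therefore choose $t$ so that this separatrix becomes divergent and those that were divergent remain so. Finitely many repetitions prove the proposition.
\end{proof}

\section{Optimality of the bounds}\label{sec-optimal}

Together with Theorems A and B, the next result proves the Theorem of the Introduction.

\begin{teorC}
For every admissible triple $(\nu,\mu,I)$, there exist, with these invariants:
\begin{enumerate}[label=\rm(\roman*)]
\item a vector field with $s(X)=S$ and $a(X)=A$;
\item a topological generalized curve with $s(X)=S'$ and $a(X)=A'$;
\item a generalized curve with $s(X)=a(X)=S'$.
\end{enumerate}
\end{teorC}
\begin{proof}
Write $\mu-\nu^2=2\ell+r$, where $r\in\{0,1\}$. Then $r\equiv\nu\pm I\pmod2$, so $\nu-I-r$ and $\nu+I-r$ are even and non-negative. By Lemma \ref{lem-blocks} and Propositions \ref{prop-glue} and \ref{prop-div}, it suffices to give a list of blocks, including a flexible one, with
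\begin{equation}\label{eq-target}
\sum m=\nu+1,\qquad\sum e=2\ell+r,\qquad\sum i=I-1,
\end{equation}
and with the right numbers of separatrices and of weak separatrices. The latter will all be made divergent.

We start with (ii) and (iii). The three numbers in the definition of $S'$ have the parity of $I-1$. Put $n=\max\{0,(I-1-S')/2\}$, so that $0\le n\le\ell$ and
\[
S'-A'=\min\{S'-\eps(S'),\ \ell-n\}\ge0 .
\]
Let $d=S'-A'$ for (ii) and $d=0$ for (iii), and put $j=\ell-n-d\ge0$. We need $S'$ separatrices, $d$ of them weak. We will only use blocks of the first two groups, and only of the first group when $d=0$.

Define $t_+$, $t_-$ and $R$ by
\[
t_++t_-=S',\qquad t_+-t_-=I-1-2n,\qquad R=\nu+1-S'-r-2n .
\]
Exactly one of the following cases occurs.
\begin{enumerate}[label=(\alph*)]
\item $I\ge2$, or $I=1$ and $\nu$ is odd. Then $S'\le I-1$, $t_-=0$ and $R=\nu-I-r+2$.
\item $I\le0$. Then $S'=t_-=1-I$, $n=0$ and $R=\nu+I-r$.
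\item $I=1$ and $\nu$ is even. Then $S'=2$, $t_\pm=1$, $n=0$, $r=1$ and $R=\nu-2$.
\end{enumerate}
In all cases $t_\pm\ge0$, and $R$ is even and non-negative. Also, $r=1$ implies $S'\ge\delta\ge1$.

Suppose that $R\ge2$. Take $S'$ blocks with one separatrix each, $t_+$ of index $1$ and $t_-$ of index $-1$, such that exactly $d$ have a weak separatrix and exactly $r$ have $m=2$. They are chosen among
\[
\bl T^\pm,\ \bl W_2^\pm\quad(m=1)\qquad\text{and}\qquad \bl K,\ \bl H_1,\ \bl L^\pm\quad(m=2),
\]
which offer every combination of these three features. Their total multiplicity is $S'+r$ and their total excess is $2d+r$. Add $n$ blocks $\bl C$, one block $\bl H_{2j}$ and $R/2-1$ blocks $\bl H_0$. Then \eqref{eq-target} holds.

Suppose that $R=0$. We are in case (b) or (c), with $S'\ge\nu$. Hence $n=0$, $t_-\ge1$ and $d\le S'-1$.
\begin{itemize}
\item If $r=1$, take $\bl H_{2j+1}$ and $S'-1$ blocks among $\bl T^\pm$ and $\bl W_2^\pm$, of which $t_+$ have index $1$ and $d$ are of type $\bl W$.
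\item If $r=0$, we are in case (b) with $S'=\nu+1\ge2$. For $d=0$, take $\bl H'_{2j}$ and $S'-2$ blocks $\bl T^-$. For $d\ge1$, take $\bl W^-_{2j+2}$, $d-1$ blocks $\bl W_2^-$ and $S'-d$ blocks $\bl T^-$.
\end{itemize}
Each list contains a flexible block and satisfies \eqref{eq-target}. This proves (ii) and (iii).

We turn to (i). In case (b), we have $S=S'$ and $A=A'$, so (ii) applies. In case (c), we have $S=1$ and $A=0$, and we take $\bl W_{2\ell+1}$ and $\nu/2$ blocks $\bl H_0$. In case (a), we have $S=A=0$ and $I-1-r\ge0$. We take $r$ blocks $\bl J'$, $I-1-r$ blocks $\bl J$, one block $\bl H_{2\ell}$ and $(\nu-I-r)/2$ blocks $\bl H_0$. These lists satisfy \eqref{eq-target} as well.
\end{proof}

Minimizing over the index gives statements in terms of $\nu$ and $\mu$ alone, the setting of \cite{Ris,CM}. Fix $\nu\ge1$ and $\mu\ge\nu^2$.

\begin{cor}\label{cor-tgc}
The least number of formal separatrices of a topological generalized curve of order $\nu$ and Milnor number $\mu$ is $\delta$. All such germs have an analytic separatrix if and only if $\nu\le\delta$ or $\mu<\nu^2+2\delta$.
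\end{cor}
\begin{proof}
We always have $S'\ge\delta$, and so $A'\ge\max\{\eps(\delta),\delta-\ell\}$. The index $I=1-\delta$ is admissible and gives equality in both.
\end{proof}

In particular, the example of \cite{MS} discussed in \cite{CM}, where $\nu=2$, $\mu=6$ and the only separatrix diverges, has the smallest invariants compatible with this behavior for a topological generalized curve with $\mu$ even.

The next corollary says exactly when the hypothesis on the reduction of singularities can be removed from the theorem of Cabrera and Mol.

\begin{cor}\label{cor-all}
All vector fields of order $\nu$ and Milnor number $\mu$ have a formal separatrix if and only if either $\nu=1$ and $\mu$ is even, or $\nu=2$ and $\mu$ is odd.
\end{cor}
\begin{proof}
In the first case $I=0$ and in the second $I=\pm1$, so $S\ge1$. In the remaining cases there is an admissible index with $S=0$. Take $I=2$ if $\mu$ is even, $I=1$ if $\mu$ and $\nu$ are odd, and $I=3$ if $\mu$ is odd and $\nu\ge4$ is even.
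\end{proof}

\begin{example}
Apply the construction of Proposition \ref{prop-glue} to $\bl J$ and $\bl H_0$, with $\lambda=-2$. Both blocks can be centered at $u=0$, since their zeros are already distinct. We obtain
\[
X=(x^2-y^2+2x^2y)\,\dr_x+(2xy+xy^2-x^3)\,\dr_y ,
\]
with $\nu=2$, $\mu=4$ and $I=2$. After one blow-up it reads $\dot x=x(1-u^2+2xu)$, $\dot u=(u-x)(1+u^2)$. The only real singular point is a Jordan node, whose only separatrix is the divisor. Thus $X$ has no formal separatrix, although its order and its Milnor number are both even.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ben} I. Bendixson, \emph{Sur les courbes d\'efinies par des \'equations diff\'erentielles}, Acta Math. 24 (1901), 1--88.

\bibitem{CM} E. Cabrera and R. Mol, \emph{Separatrices for real analytic vector fields in the plane}, Mosc. Math. J. 22 (2022), 595--611; arXiv:1911.12803.

\bibitem{CLS} C. Camacho, A. Lins Neto and P. Sad, \emph{Topological invariants and equidesingularization for holomorphic vector fields}, J. Differential Geom. 20 (1984), 143--174.

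\bibitem{CS} C. Camacho and P. Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. 115 (1982), 579--595.

\bibitem{CoS} N. Corral and F. Sanz, \emph{Real logarithmic models for real analytic foliations in the plane}, Rev. Mat. Complut. 25 (2012).

\bibitem{FGM} A. Fern\'andez-P\'erez, E. R. Garc\'ia Barroso and R. Mol, \emph{Newton non-degenerate holomorphic foliations and their separatrices}, arXiv:2611.14466.

\bibitem{Il} Yu. S. Il'yashenko, \emph{Divergence of series reducing an analytic differential equation to linear normal form at a singular point}, Funct. Anal. Appl. 13 (1979), 227--229.

\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on analytic differential equations}, Grad. Stud. Math. 86, Amer. Math. Soc., 2008.

\bibitem{LN} A. Lins Neto, \emph{Construction of singular holomorphic vector fields and foliations in dimension two}, J. Differential Geom. 26 (1987), 1--31.

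\bibitem{MS} R. Mol and F. Sanz S\'anchez, \emph{Real analytic vector fields with first integral and separatrices}, RACSAM 113 (2019); arXiv:1805.05310.

\bibitem{PM} R. P\'erez-Marco, \emph{Total convergence or general divergence in small divisors}, Comm. Math. Phys. 223 (2001), 451--464.

\bibitem{Ris} J.-J. Risler, \emph{Invariant curves and topological invariants for real plane analytic vector fields}, J. Differential Equations 172 (2001), 212--226.

\bibitem{Sei} A. Seidenberg, \emph{Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. 90 (1968), 248--269.

\end{thebibliography}

\end{document}
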